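\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\up}{\lceil d/2\rceil}
\newcommand{\down}{\lfloor d/2\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\par\noindent{\bf Proof} }{\hfill $\square$\par\medskip}
\newcounter{exampleno}
\newenvironment{example}{\par\medskip\refstepcounter{exampleno}\noindent{\bf Example \arabic{exampleno}} }{\hfill $\square$\par\medskip}

\title{Binary space partitions of convex bodies and Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paterson and Yao proved in 1990 that $n$ disjoint simplices in $\R^d$, $d\geq 3$, can be separated by a binary space partition of size $O(n^{d-1})$. The same problem is studied here for convex sets. For the cells of a Voronoi diagram, the worst-case size is shown to be $n^{\up+o(1)}$ in every dimension. The lower bound needs no assumption on the depth of the tree, and it persists when hyperplanes are replaced by algebraic hypersurfaces of bounded degree. A lower bound with the same exponent is obtained for disjoint convex bodies defined by $\up+1$ quadratic inequalities. Finally, any $n$ disjoint compact convex sets admit a partition of size $O(n^{d+2})$. Hence the worst-case exponent for convex bodies is of order exactly $d$.
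\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A binary space partition (BSP) splits space by a hyperplane, then splits the two pieces independently, and continues until no piece meets two of the given objects. Such partitions were introduced for hidden surface removal~\cite{fkn}. They also describe search trees in which a query follows a single path from the root to a leaf. A central problem is to determine how many pieces are needed in the worst case, see the survey~\cite{toth}.

For $n$ disjoint simplices in $\R^d$, $d\geq3$, Paterson and Yao~\cite{py} obtained the upper bound $O(n^{d-1})$. It is tight for $d=3$ by a construction of Chazelle~\cite{chazelle84}. Smaller bounds are available for fat objects~\cite{deberg} and for axis-parallel ones~\cite{dms}. This leaves the question whether disjoint convex objects of constant description complexity can require an exponent that grows linearly with $d$. We know of no published lower bound of that strength. For arbitrary convex sets the method of~\cite{py} does not apply, and using one separating hyperplane for each pair gives $O(n^{2d})$.

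The cells of a Voronoi diagram form an important special case, since a BSP for them is a search tree for exact nearest neighbours. Clarkson's data structure~\cite{clarkson} has size $O(n^{\up+\epsilon})$, but it is not a BSP. Each of its nodes locates the query in a triangulation, and realizing that triangulation by successive splits multiplies the number of children. In the other direction, counting Voronoi vertices gives a lower bound for trees of small depth. That count does not apply to deep trees, where one leaf may have very many vertices.

This paper determines the exponent for Voronoi diagrams: it is $\up$, whether or not the depth is restricted. It also answers the question on linear growth in the affirmative, for bodies bounded by quadrics. For arbitrary convex sets we fall short of the exact exponent and prove that it lies between $\up$ and $d+2$. Nothing new is claimed about simplices.

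Our lower bounds examine a tree near a point where many answers are tied. This idea goes back to Rabin~\cite{rabin}, and Grigoriev, Karpinski and Yao~\cite{gky} proved size bounds for algebraic trees computing a maximum. We combine it with the light edges of Sleator and Tarjan~\cite{st}, which are related to the rank of a decision tree~\cite{eh}. Our upper bounds start from Clarkson's recursion. The additional step is to count the leaves globally, as cells of small arrangements. Chazelle's hierarchical cuttings~\cite{chazelle93} use a global count for a similar purpose.

Section~\ref{sec:space} gives the definitions and a compactness result. Lower bounds are established in Section~\ref{sec:lower} and upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:discussion} lists the remaining questions.

The dimension $d\geq2$ is fixed throughout, and implied constants may depend on it. The longer proofs are collected in the appendices.

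\section{The space of partition trees}
\label{sec:space}

\begin{definition}
A \emph{partition tree of degree $\Delta$} is a finite rooted binary tree in which every internal node has two children and carries a non-zero polynomial on $\R^d$ of degree at most $\Delta$. The \emph{region} of the root is $\R^d$. If a node has region $R$ and polynomial $f$, its children have regions $R\cap\{f>0\}$ and $R\cap\{f<0\}$. The \emph{size} of the tree is its number of leaves. A \emph{BSP} is a partition tree of degree $1$.

A tree \emph{separates} a family of sets if the region of each leaf meets at most one member of the family.
\end{definition}

Regions are open and may be empty. Each edge is labelled by one strict inequality. Nothing is required on the zero sets of the polynomials, so our lower bounds hold under any convention for ties.

The \emph{Voronoi cell} of a site $p$ in a finite set $P\subset\R^d$ is the open set of points strictly closer to $p$ than to every other site. A tree separating these cells is called a \emph{nearest neighbour tree} for $P$. The union of the cells is dense. Therefore the region of any leaf of such a tree lies in the closure of one cell.

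The following proposition allows us to shrink objects or to perturb sites.

\begin{proposition}
\label{prop:limit}
Let $K_1,\dots,K_n$ and $K_1^t,\dots,K_n^t$, $t=1,2,\dots$, be subsets of $\R^d$. Suppose that each point of each $K_i$ belongs to $K_i^t$ for all large $t$. Suppose also that, for infinitely many $t$, the family $(K_i^t)_i$ is separated by a BSP of size at most $N$ and depth at most $D$. Then the same is true of $(K_i)_i$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which the underlying binary tree is fixed. Scale each affine function so that its coefficient vector has norm $1$, and pass to a further subsequence along which all these vectors converge. The limits define a BSP. Suppose that one of its leaf regions contains a point of $K_i$ and a point of $K_j$, $i\neq j$. Both points satisfy the finitely many strict inequalities defining that region. For large $t$ in the subsequence, they therefore lie in one leaf region of the $t$-th tree. They also belong to $K_i^t$ and $K_j^t$ respectively, a contradiction.
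\end{proof}

\section{Light edges and lower bounds}
\label{sec:lower}

The total number of vertices of the leaves says little about the size of a BSP.

\begin{example}
\label{ex:polytope}
Take a convex polytope with $n$ facets and on the order of $n^{\down}$ vertices. Cut along the facet hyperplanes one after another, always continuing in the piece that contains the polytope. The resulting BSP has only $n+1$ leaves, and one of them is the interior of the polytope.
\end{example}

In this example the complicated leaf is reached by always entering the larger subtree. We shall enter the smaller one whenever possible.

At each internal node choose a child that has at most half of the leaves below that node. Call this child, and the edge leading to it, \emph{light}. In a tree of size $N$, a path from the root contains at most $\log_2N$ light edges. For a leaf $\lambda$, let $R_\lambda$ be its region. Let $S_\lambda\supset R_\lambda$ be the set defined by the inequalities on the light edges of its path only.

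\begin{proposition}
\label{prop:light}
For any partition tree and any $v\in\R^d$, there exist a leaf $\lambda$ and an open ball $U$ centred at $v$ such that $v\in\overline{R_\lambda}$ and $R_\lambda\cap U$ is dense in $S_\lambda\cap U$.
\end{proposition}

\begin{proof}
Walk down from the root. Let $R$ be the current region, and let $S$ be the set defined by the light edges used so far. We maintain that $v\in\overline R$ and that $R$ is dense in $S$ within some ball around $v$. This is true at the root.

Let $R'$ be the region of the light child and $R''$ that of the other child. A non-zero polynomial has a nowhere dense zero set, so $R'\cup R''$ is dense in $R$. If $v\in\overline{R'}$, go to the light child. Then $R$ and $S$ are intersected with the same open set, and the invariant is preserved. Otherwise some ball around $v$ misses $R'$, and within this ball $R''$ is dense in $R$. We then go to the other child and leave $S$ unchanged.
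\end{proof}

Thus every point touches a leaf that is locally described by $\log_2N$ inequalities, however deep the tree is. We have no control over which of the nearby leaves this is. The proposition is therefore useful at points where all nearby leaves must have a corner, such as Voronoi vertices.

\begin{theorem}
\label{thm:voronoi:lower}
For every $n\geq2$ there is a set $P$ of $n$ sites in $\R^d$ with the following property. For every $\Delta\geq1$, any nearest neighbour tree of degree $\Delta$ for $P$ has size at least
\[
c\,n^{\up}(\log n)^{-C},
\]
where $c>0$ and $C$ depend only on $d$ and $\Delta$. For BSPs one can take $C=d$.
\end{theorem}

The proof is given in Appendix~\ref{app:voronoi}. The case $\Delta=2$ covers trees that split by spheres.

Voronoi cells may have many facets. We now construct convex sets of constant description complexity with a similar behaviour.

\begin{example}
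\label{ex:bodies}
Let $d\geq3$ and $m=\up$. Use coordinates $x_1,\dots,x_m,y_1,\dots,y_{m-1}$, and set $y_m=0$. When $d$ is even there is one more coordinate, which plays no role. For $1\leq i\leq m$ and $s\in\R$, put
\[
u_i=y_i+x_i^2,\qquad g_{i,s}=y_i+2sx_i-s^2=u_i-(x_i-s)^2 .
\]
The function $u_i$ is convex and $g_{i,s}$ is affine. Given $k\geq1$, let
\[
A_1=\{\sqrt2,2\sqrt2,\dots,k\sqrt2\},\qquad A_2=\dots=A_m=\{1,\dots,k\}.
\]
For $s\in A_i$ define the open convex set
\begin{equation}
\label{eq:bodies}
K_{i,s}=\bigl\{\,|x_i-s|<1/2\ \text{ and }\ u_j<g_{i,s}\text{ for all }j\neq i\,\bigr\}.
\end{equation}
These $mk$ sets are pairwise disjoint. For a fixed $i$ they lie in disjoint slabs. For $i\neq j$, one has $u_j<u_i$ on $K_{i,s}$ and $u_i<u_j$ on $K_{j,s'}$.
\end{example}

The sets \eqref{eq:bodies} touch $m$ at a time, in $k^m$ different ways. A leaf need not have a vertex at such a contact point. However, the hyperplanes of its light edges through that point still identify the contact. Combined with Proposition~\ref{prop:limit}, this gives the next result, proved in Appendix~\ref{app:bodies}.

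\begin{theorem}
\label{thm:bodies}
Let $d\geq3$ and $n\geq2$. There exist $n$ pairwise disjoint compact convex bodies in $\R^d$, each defined by at most $\up+1$ quadratic inequalities, such that every BSP separating them has size $\Omega\bigl(n^{\up}(\log n)^{-d}\bigr)$.
\end{theorem}

\section{Reductions and upper bounds}
\label{sec:upper}

In this section, families consist of non-empty, open, pairwise disjoint convex sets. This includes Voronoi cells and the interiors of non-overlapping convex bodies. Disjoint compact convex sets of any dimension are handled by passing to small open neighbourhoods. Any two members lie on opposite sides of some hyperplane. The \emph{cells} of an arrangement of hyperplanes are the components of the complement of their union.

\subsection{Counting the leaves}

\begin{definition}
Let $p>0$. A \emph{$p$-reduction of cost $h$} of a family $\cG$ consists of at most $h$ hyperplanes and of non-empty subfamilies $\cG_1,\dots,\cG_l$ such that
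\begin{itemize}
\item $|\cG_b|\leq|\cG|/2$ for every $b$, and $\sum_b|\cG_b|^p\leq|\cG|^p$;
\item for every cell of the arrangement of the hyperplanes, some $\cG_b$ contains all members of $\cG$ that meet this cell.
\end{itemize}
\end{definition}

The sum runs over subfamilies, which may be far fewer than cells. A tree must repeat the treatment of a subfamily in every cell assigned to it. One might therefore expect to lose a factor depending on $h$ at each level. In fact the total loss is only polylogarithmic.

\begin{proposition}
\label{prop:reduction}
Fix $p$, $h$ and $n_0\geq1$. Let $\cF$ be a family of $n\geq2$ sets. Suppose that every subfamily with more than $n_0$ members has a $p$-reduction of cost $h$. Then $\cF$ is separated by a BSP of size $O(n^p(\log n)^d)$ and depth $O(\log n)$. The constants depend only on $d$, $h$ and $n_0$.
\end{proposition}

The idea is to use the same hyperplanes in all the repetitions. The leaves that follow one sequence of subfamilies are then cells of a single arrangement of $O(\log n)$ hyperplanes. Appendix~\ref{app:reduction} gives the details.

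\subsection{Three covering results}

A \emph{simplex} means here an intersection of at most $d+1$ open half-spaces, and it may be unbounded. A collection of simplices \emph{essentially covers} a set if it covers all of its points outside finitely many hyperplanes. We use three published results.

\begin{enumerate}
\item[(C1)] \emph{Cuttings}~\cite{cf,chazelle93}. Given a multiset of $M$ hyperplanes and $r\geq1$, the space $\R^d$ is essentially covered by $O(r^d)$ simplices, each met by at most $M/r$ of the hyperplanes.
\item[(C2)] \emph{Shallow cuttings}~\cite{matousek}. Consider at most $M$ open half-spaces whose closures all miss a common point, and let $1/M\leq\theta\leq1$. The set of points lying in at most $\theta M$ of them is essentially covered by $O(\theta^{-\down})$ simplices, each meeting at most $2\theta M$ of the half-spaces.
\item[(C3)] \emph{Voronoi cuttings}~\cite{clarkson}. Given $M$ sites in general position and $2\leq r\leq M$, the space $\R^d$ is essentially covered by $O(r^{\up})$ simplices, each meeting $O(Mr^{-1}\log r)$ Voronoi cells.
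\end{enumerate}

An essential cover of $\R^d$ by simplices yields a candidate reduction as follows. Take all the bounding hyperplanes of the simplices. Every cell of their arrangement lies in one of the simplices. For each simplex, take the subfamily of members meeting it, and discard the empty subfamilies. The second condition in the definition then holds, and only the first has to be checked.

\subsection{Voronoi diagrams}

\begin{theorem}
\label{thm:voronoi:upper}
For every $\epsilon>0$, the Voronoi cells of any $n\geq2$ sites in $\R^d$ are separated by a BSP of size $O(n^{\up+\epsilon})$ and depth $O(\log n)$. The constants depend only on $d$ and $\epsilon$.
\end{theorem}

\begin{proof}
A point of an open Voronoi cell stays in that cell under small perturbations of the sites. By Proposition~\ref{prop:limit}, we may therefore assume general position.

Let $p=\up+\epsilon/2$, and let $\cG$ be a subfamily of $M$ cells. Each of them is contained in the cell of the same site in the diagram of these $M$ sites alone. Apply (C3) to these sites. The resulting subfamilies have size $O(Mr^{-1}\log r)$ and satisfy
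\[
\sum_b\bigl(|\cG_b|/M\bigr)^p=O\bigl(r^{-\epsilon/2}(\log r)^p\bigr).
\]
If $r$ is a large enough constant and $M\geq r$, this is a $p$-reduction of bounded cost. Proposition~\ref{prop:reduction} concludes the proof.
\end{proof}

Together with Theorem~\ref{thm:voronoi:lower}, this determines the exponent.

\begin{corollary}
Fix $d\geq2$ and $\Delta\geq1$. The maximum, over all sets of $n$ sites in $\R^d$, of the smallest size of a nearest neighbour tree of degree $\Delta$ is $n^{\up+o(1)}$.
\end{corollary}

In particular, neither curved cuts nor unlimited query time improves the worst-case exponent achieved by hyperplanes and logarithmic depth.

\subsection{Arbitrary convex sets}

For general convex sets, one can apply (C1) to the hyperplanes separating the pairs. A simplex may then still meet a fraction of order $r^{-1/2}$ of the sets, which leads to the exponent $2d$. To do better, we cover the simplices that meet many sets a second time, using shallow cuttings around a few well-chosen members.

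\begin{theorem}
\label{thm:convex}
Any $n\geq2$ pairwise disjoint convex sets in $\R^d$, either all open or all compact, are separated by a BSP of size $O(n^{d+2})$ and depth $O(\log n)$.
\end{theorem}

The proof is in Appendix~\ref{app:convex}. The bound does not depend on the shape or the description complexity of the sets.

\begin{corollary}
For $d\geq3$, let $\beta_d$ be the infimum of the numbers $\beta$ such that any $n$ disjoint compact convex bodies in $\R^d$ are separated by a BSP of size $O(n^\beta)$. Then
\[
\up\leq\beta_d\leq d+2 .
\]
The same inequalities hold if only bodies defined by at most $\up+1$ quadratic inequalities are considered.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

Both bounds for Voronoi diagrams come from replacing a large tree by logarithmically many cuts. In the lower bound these are the light edges of a path. In the upper bound they are the hyperplanes attached to one sequence of subfamilies. Several questions are left open.

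\begin{itemize}
\item Is $\beta_d=\up$? Our bounds differ by a factor tending to $2$. The loss comes from the simplices of (C1) that meet few sets, since each of them is given its own subfamily.
\item Can the logarithmic factors in Theorems~\ref{thm:voronoi:lower} and~\ref{thm:bodies}, or the $\epsilon$ in Theorem~\ref{thm:voronoi:upper}, be removed?
\item Does the exponent still grow linearly with $d$ for disjoint ellipsoids? Example~\ref{ex:bodies} uses several quadrics for each body.
\end{itemize}

Theorem~\ref{thm:voronoi:lower} concerns trees in which a query visits a single path. It does not apply to structures that merge branches or that backtrack.

\appendix

\section{Proof of Theorem \ref{thm:voronoi:lower}}
\label{app:voronoi}

A Voronoi vertex is a point whose nearest sites affinely span $\R^d$. For large $n$ there are sets of $n$ sites with $V=\Omega(n^{\up})$ Voronoi vertices~\cite{klee,seidel}. Small values of $n$ are absorbed in the constant $c$. Fix such a set and a nearest neighbour tree of degree $\Delta$ and size $N\geq2$.

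To each Voronoi vertex $v$, assign a leaf $\lambda$ and a ball $U$ given by Proposition~\ref{prop:light}. The region $R_\lambda$ lies in the closed Voronoi cell of some site $p$. By density, so does $\overline{S_\lambda}\cap U$, and this set contains $v$. In particular $p$ is a nearest site of $v$. For every other nearest site $q$ of $v$, each point $z$ of the closed cell satisfies
\[
\langle z-v,\,q-p\rangle\leq0 .
\]
These vectors $q-p$ span $\R^d$. Consider a differentiable curve in $\overline{S_\lambda}$ passing through $v$ at an interior value of its parameter. Each of the linear expressions above has a local maximum there. Hence the velocity of the curve is orthogonal to all the $q-p$, and is zero.

If $\Delta=1$, the set $\overline{S_\lambda}$ is a polyhedron defined by at most $\log_2N$ inequalities, and we have just shown that $v$ is one of its vertices. So at most $(\log_2N)^d$ Voronoi vertices are assigned to each leaf.

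For general $\Delta$ we use the following standard result~\cite[Chapters 5 and 11]{bpr}. Given $s\geq1$ polynomials of degree at most $\Delta$, there is a partition of $\R^d$ into at most $(s+1)^C$ smooth semi-algebraic manifolds, called strata, where $C=C(d,\Delta)$. Each polynomial has constant sign on each stratum, and the closure of each stratum is a union of strata.

Apply this to the polynomials on the light edges leading to $\lambda$. There is at least one such edge, since $\overline{S_\lambda}\neq\R^d$. The set $\overline{S_\lambda}$ is a union of strata. If the stratum of $v$ had positive dimension, it would contain a smooth curve through $v$ with non-zero velocity. This has been excluded, so $\{v\}$ is a stratum. Thus at most $(1+\log_2N)^C$ vertices are assigned to each leaf.

In both cases $V\leq N(1+\log_2N)^C$, with $C=d$ when $\Delta=1$. Either $N\geq V$, or $N\geq V(1+\log_2V)^{-C}$. Since $V\leq n^{d+1}$, the theorem follows.

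\section{Proof of Theorem \ref{thm:bodies}}
\label{app:bodies}

We may assume that $n$ is large. Let $k=\lfloor n/m\rfloor$. We first consider a BSP of size $N$ separating the open sets \eqref{eq:bodies}.

Fix $\sigma=(s_1,\dots,s_m)\in A_1\times\dots\times A_m$, and write $g_i=g_{i,s_i}$. Let $v=v(\sigma)$ be the point with $x_i=s_i$ and $y_i=s_m^2-s_i^2$, the unused coordinate being $0$ if there is one. At $v$, all the functions $u_i$ and $g_i$ take the value $s_m^2$. The sets
\[
T_i=\{g_i>g_j\text{ for all }j\neq i\},\qquad 1\leq i\leq m,
\]
are open cones with apex $v$. Their union is dense, because the $g_i$ are distinct affine functions.

Let $v+z\in T_i$, and let $z_j$ be the $x_j$-coordinate of $z$. For $j\neq i$,
\[
(g_i-u_j)(v+tz)=t\,(g_i-g_j)(v+z)-t^2z_j^2 ,
\]
which is positive for small $t>0$. Hence
\begin{equation}
\label{eq:ray}
v+z\in T_i\quad\Longrightarrow\quad v+tz\in K_{i,s_i}\text{ for all small }t>0 .
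\end{equation}

Let $\lambda$ and $U$ be given by Proposition~\ref{prop:light} for the point $v$. The sets $R_\lambda\cap U$ and $S_\lambda\cap U$ are open and convex and have the same closure, so they are equal. Write the inequalities on the light edges leading to $\lambda$ in the form $f>0$. Let $f_1,\dots,f_l$ be those functions $f$ that vanish at $v$. The others are positive at $v$. Near $v$, the region $R_\lambda$ thus coincides with the non-empty open cone
\[
Q=\{f_1>0,\dots,f_l>0\}.
\]
If $Q$ met two of the cones $T_i$, then by \eqref{eq:ray} the region $R_\lambda$ would meet two of our sets. So $Q$ meets only one cone $T_i$, and $Q\subset\overline{T_i}$. For this $i$ and every $j$, the function $g_i-g_j$ is non-negative on $Q$ and vanishes at $v$. By Farkas' lemma, it belongs to the linear span $W(\sigma)$ of $f_1,\dots,f_l$. Taking differences,
\begin{equation}
\label{eq:span}
g_{1,s_1}-g_{j,s_j}\in W(\sigma),\qquad 2\leq j\leq m .
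\end{equation}

We claim that $W(\sigma)$ determines $\sigma$. Suppose that $W(\sigma)=W(\sigma')$, with $\sigma'=(s_1',\dots,s_m')$. Every element of this space vanishes at $v(\sigma')$, where all the $u_i$ are equal. Evaluating \eqref{eq:span} at that point gives
\[
(s_1'-s_1)^2=(s_j'-s_j)^2,\qquad 2\leq j\leq m .
\]
Now $s_1'-s_1$ is an integer multiple of $\sqrt2$, while $s_j'-s_j$ is an integer. As $m\geq2$, all these differences are zero, which proves the claim.

The elements of $W(\sigma)$ vanish at a common point, so $\dim W(\sigma)\leq d$. Hence $W(\sigma)$ is specified by a leaf and by at most $d$ light edges on its path. It follows that
\[
k^m\leq N(1+\log_2N)^d .
\]
Therefore the smallest size $N_0$ of a BSP separating the sets \eqref{eq:bodies} is $\Omega(n^m(\log n)^{-d})$.

It remains to make the sets compact. For an integer $t\geq3$, let $K^t_{i,s}$ be the set of points of squared norm at most $t$ that satisfy
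\[
(x_i-s)^2\leq(1/2-1/t)^2,\qquad u_j+1/t\leq g_{i,s}\quad(j\neq i).
\]
This is a compact convex subset of $K_{i,s}$, defined by $m+1$ quadratic inequalities. The set $K_{i,s}$ is non-empty by \eqref{eq:ray}, and each of its points is interior to $K^t_{i,s}$ for large $t$. A tree of size less than $N_0$ has depth less than $N_0$. By Proposition~\ref{prop:limit}, for all large $t$ no such tree separates the bodies $K^t_{i,s}$. Fix such a $t$, and add $n-mk$ balls disjoint from each other and from these bodies. This completes the proof.

\section{Proof of Proposition \ref{prop:reduction}}
\label{app:reduction}

We first build an auxiliary rooted tree whose nodes are labelled by subfamilies. Its root is labelled by $\cF$. At a node with label $\cG$ and $|\cG|>n_0$, fix one $p$-reduction of $\cG$. Attach its hyperplanes to the node and create one child for each $\cG_b$. Assign to every cell of their arrangement a child whose label contains all members of $\cG$ meeting that cell. A node with $|\cG|\leq n_0$ is terminal. To such a node attach one separating hyperplane for each pair of members of $\cG$.

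The auxiliary tree has depth at most $\log_2n$. By induction, the sum of $|\cG|^p$ over its terminal nodes is at most $n^p$. Labels are non-empty, so there are at most $n^p$ terminal nodes. The total number of hyperplanes attached along any path is at most
\[
L=h\log_2n+n_0^2 .
\]

The BSP is built by processing pairs $(R,\nu)$, where $R$ is a non-empty region and $\nu$ is an auxiliary node. Start with $\R^d$ and the root. To process $(R,\nu)$, split $R$ successively by all the hyperplanes attached to $\nu$, omitting a split whenever the hyperplane misses the current piece. Each resulting piece is the intersection of $R$ with a cell of the arrangement at $\nu$. If $\nu$ is terminal, the pieces become leaves. Otherwise each piece is processed together with the child assigned to its cell.

Two properties of the processed pairs $(R,\nu)$ follow by induction.
\begin{enumerate}
\item Every member of $\cF$ that meets $R$ belongs to the label of $\nu$.
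\item The region $R$ is a cell of the arrangement of all the hyperplanes attached to the proper ancestors of $\nu$.
\end{enumerate}
By the first property and the choice of hyperplanes at the terminal nodes, the BSP separates $\cF$. Its depth is at most $L$.

By the second property, the leaves produced at a given terminal node are cells of one arrangement of at most $L$ hyperplanes. They are distinct cells, since leaf regions are non-empty and disjoint. Such an arrangement has at most $(L+1)^d$ cells. The size of the BSP is therefore at most $n^p(L+1)^d$.

\section{Proof of Theorem \ref{thm:convex}}
\label{app:convex}

We may assume that the sets are non-empty and open. For $p>d$, write $q=p-\down$. At $p=d+2$ one has $q\geq d/2+2$, and so
\[
\frac{q}{q+1}\geq\frac{d+4}{d+6}>\frac{d}{d+2}=\frac dp .
\]
By continuity we can fix $p\in(d,d+2)$ and a number $a$ such that
\begin{equation}
\label{eq:parameters}
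\frac dp<a<\frac{q}{q+1}.
\end{equation}
Let $r$ be a large constant, and put
\[
w=r^{-a},\qquad\theta=\frac{2}{rw}=2r^{a-1}.
\]
Both quantities tend to $0$ as $r$ grows. We construct a $p$-reduction of bounded cost for any subfamily $\cG$ with $M\geq1/\theta$ members.

For each ordered pair $(K,K')$ of distinct members, choose an open half-space $H(K,K')$ that contains $K'$ and is disjoint from $K$. Apply (C1) to the multiset of their boundary hyperplanes. This gives $Z=O(r^d)$ simplices, each met by at most $M^2/r$ of these hyperplanes. Call a simplex \emph{crowded} if it meets more than $wM$ members of $\cG$.

Let $\tau$ be a crowded simplex. Call a member $K$ \emph{good for $\tau$} if $K$ meets $\tau$ and at most $\theta M$ of the hyperplanes $\partial H(K,K')$ meet $\tau$. The number of members violating the second condition is at most
\[
\frac{M^2/r}{\theta M}=\frac{wM}{2}.
\]
Hence at least $wM/2$ members are good for $\tau$. Draw $\lceil2w^{-1}\ln(2Z)\rceil$ members independently and uniformly. The probability that none is good for a given crowded simplex is at most $1/(2Z)$. So there is a subfamily $\mathcal I$ of size $O(w^{-1}\log r)$ containing a good member for every crowded simplex.

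For $K\in\mathcal I$, consider the half-spaces $H(K,K')$, $K'\neq K$. As $K$ is open, any point of $K$ lies outside all their closures. Apply (C2) to them, and let $\Sigma_K$ be the resulting set of $O(\theta^{-\down})$ simplices. A simplex that meets $K'\neq K$ also meets $H(K,K')$. So each simplex of $\Sigma_K$ meets at most $2\theta M+1\leq3\theta M$ members of $\cG$.

Suppose that $K\in\mathcal I$ is good for $\tau$. The convex set $\tau$ contains a point of $K$, so a half-space $H(K,K')$ can meet $\tau$ only if its boundary does. Thus every point of $\tau$ lies in at most $\theta M$ of these half-spaces, and $\tau$ is essentially covered by $\Sigma_K$.

Consequently $\R^d$ is essentially covered by the simplices that are not crowded, together with the simplices of $\Sigma_K$ for $K\in\mathcal I$. The associated subfamilies $\cG_b$ have at most $\max(w,3\theta)M$ members each, and
\begin{align*}
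\sum_b\bigl(|\cG_b|/M\bigr)^p
&=O(r^dw^p)+O\bigl(w^{-1}\theta^{\,q}\log r\bigr)\\
&=O\bigl(r^{d-ap}\bigr)+O\bigl(r^{a-(1-a)q}\log r\bigr).
\end{align*}
Both exponents of $r$ are negative by \eqref{eq:parameters}. If $r$ is large enough in terms of $d$, the sum is at most $1$ and $\max(w,3\theta)\leq1/2$. We then have a $p$-reduction whose cost depends only on $d$.

Proposition~\ref{prop:reduction} gives a separating BSP of depth $O(\log n)$ and size $O(n^p(\log n)^d)$. Since $p<d+2$, the size is $O(n^{d+2})$.

\end{document}
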